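\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\hH}{\widehat H}

\begin{document}

\title[Thresholds for weakly saturated random graphs]
{Sharp thresholds and logarithmic corrections for weakly saturated random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is weakly $H$-saturated if its missing edges can be added one at a time, each completing a copy of $H$. Bartha and Kolesnik proved that the threshold for this property in $\Gnp$ satisfies $p_c=O(n^{-1/\lambda})$ for strictly balanced $H$, where $\lambda=(e_H-2)/(v_H-2)$. We find the sharp threshold, with an explicit constant, for a class of strictly balanced graphs that includes all those that are regular or $4$-connected. Within this class, it was previously known only for cliques. On the other hand, we show that $p_c=\Theta(n^{-1/\lambda})$ fails for some strictly balanced graphs, and we determine the largest possible logarithmic correction. We also extend the bound $p_c=O(n^{-1/\lambda})$ to all balanced graphs other than cycles.
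\end{abstract}

\maketitle

\section{Introduction}

Weak saturation goes back to Bollob\'as \cite{B68}. Fix a graph $H$. Starting from a graph $G$, add a missing edge whenever it completes a copy of $H$, and let $\cl{G}$ be the graph on $V[G]$ reached when this is no longer possible. We call $G$ {\it closed} if $\cl G=G$. If $\cl G$ is complete, then $G$ is {\it weakly $H$-saturated}, or {\it $H$-percolates}. Balogh, Bollob\'as and Morris \cite{BBM} began the study of
\[
p_c(n,H)=\inf\{p:\P(\cl{\Gnp}=K_n)\ge1/2\},
\]
and asked for its exponent, and for the graphs $H$ whose threshold is sharp.

The exponent is now known to exist for all $H$. Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMNPPZ} defined a density $\rho=\rho(H)$ and showed that, when $\rho>1$, the quantity $n^{1/\rho}p_c$ lies between $\Omega(1/\log n)$ and $O(\log^2n)$. Much more is known for cliques. We have $p_c(n,K_4)\sim(3n\log n)^{-1/2}$ (see \cite{K22} and its references), and Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP} found the sharp threshold for $K_r$, $r\ge5$.

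Here we study the graphs for which Bartha and Kolesnik \cite{BK} located $p_c$ up to poly-logarithmic factors. Our main result (Theorem \ref{T_tame}) gives the sharp threshold for almost all graphs $H$. We also prove upper and lower bounds that hold for all strictly balanced graphs (Theorem \ref{T_gen}), and show that neither can be improved (Theorems \ref{T_tame} and \ref{T_log}).

\subsection{Balanced graphs}
Throughout, $H$ has $v\ge4$ vertices, $m$ edges and minimum degree $\delta_H\ge2$. We put
\[
s=v-2,\qquad \lambda=(m-2)/s.
\]

\begin{defn}
The graph $H$ is {\it balanced} if $e_F-1\le\lambda(v_F-2)$ for all $F\subset H$ with $3\le v_F<v$. It is {\it strictly balanced} if all these inequalities are strict.
\end{defn}

For balanced $H$, we have $p_c=n^{-1/\lambda+o(1)}$ by \cite{BBM,BK}, so that $\rho=\lambda$. The bound $p_c=O(n^{-1/\lambda})$ is proved in \cite{BK} for strictly balanced $H$. Strictness turns out to be unnecessary.

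\begin{thm}\label{T_bal}
If $H$ is balanced and $\lambda>1$, then $p_c(n,H)=O(n^{-1/\lambda})$.
\end{thm}

Balanced graphs are connected \cite{BK}, so the condition $\lambda>1$ excludes only cycles, for which $p_c\sim(\log n)/n$ by \cite{BBM}. It is asked in \cite{KMNPPZ} whether $p_c=O(n^{-1/\rho})$ whenever $\rho>1$. Theorem \ref{T_bal} answers this for balanced graphs.

\subsection{Strictly balanced graphs}
Let $\cJ$ be the class of graphs isomorphic to $H\setminus e$ for some edge $e$, and put $\hH=\cl H$. For $J\in\cJ$, the graph $\cl J$ is a copy of $\hH$. Let $s!\kappa$ be the number of $J\in\cJ$ with vertex set $\{1,\ldots,v\}$ for which $\{1,2\}$ is an edge of $\cl J$ but not of $J$. Put
\[
\alpha=\frac{(m-1)^{m-1}}{(m-2)^{m-2}},\qquad \gamma=(\alpha\kappa)^{1/s}.
\]
If $\hH=H$, then simply $\kappa=2m/|{\rm Aut}(H)|$.

\begin{thm}\label{T_gen}
If $H$ is strictly balanced, then
\[
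\Omega\big(n^{-1/\lambda}(\log n)^{-1/(m-2)}\big)\le p_c(n,H)\le(1+o(1))(\gamma n)^{-1/\lambda}.
\]
Moreover, for fixed $\eps>0$, if $\gamma np^\lambda=1+\eps$ then $\cl\Gnp=K_n$ with high probability.
\end{thm}

For comparison, the lower bound in \cite{BK} has $(\log n)^{-(m-v)/(m-2)}$ in place of $(\log n)^{-1/(m-2)}$.

\subsection{Tame graphs}
To {\it glue} two graphs along an edge is to take their union, where they have this edge and no other vertices in common.

\begin{defn}
A strictly balanced graph $H$ is {\it tame} if gluing $\hH$ and $K_v$ along any edge gives a closed graph.
\end{defn}

\begin{thm}\label{T_tame}
If $H$ is tame, then the threshold is sharp and
\[
p_c(n,H)\sim(\gamma n)^{-1/\lambda}.
\]
Indeed, for fixed $\eps\in(0,1)$, if $\gamma np^\lambda=1-\eps$ then with high probability $\cl\Gnp$ has at most $n^{2+o(1)}p$ edges.
\end{thm}

The case $H=K_r$ is the main theorem of \cite{BKKP}, which our proof does not use. Tameness is a mild condition.

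\begin{prop}\label{P_ex}
A strictly balanced graph $H$ is tame if $H\setminus e$ is $3$-connected for all $e$, or if $\hH=H$. In particular, it is tame if it is $4$-connected, regular or complete bipartite.
\end{prop}

With high probability $\G_{k,1/2}$ is $4$-connected and, by \cite{BKK}, strictly balanced. Hence Theorem \ref{T_tame} applies to almost all $H$. It also applies to $K_{a,b}$ for $3\le b\le a<(b-2)^2+b$ (see Appendix \ref{A_ex}), for which Bayraktar and Chakraborty \cite{BC} found $p_c$ up to logarithmic factors.

\subsection{A logarithmic correction}
The possibility that $p_c=\Theta(n^{-1/\lambda})$ for all strictly balanced $H$ is raised in \cite{BK}. This is not the case. Call a graph $F$ a {\it seed} if $\cl F$ contains $K_v$, and $e_{F'}<\lambda v_{F'}$ for all non-empty $F'\subset F$.

\begin{thm}\label{T_log}
If $H$ is strictly balanced, is not tame and has a seed, then
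\[
p_c(n,H)=\Theta\big(n^{-1/\lambda}(\log n)^{-1/(m-2)}\big).
\]
For every $t\ge3$, this applies to the graph $H_t$ obtained by connecting two disjoint copies of $K_t$ by one edge, and adding two non-adjacent vertices joined to all the others.
\end{thm}

For instance, $H_3$ has $8$ vertices and $p_c(n,H_3)=\Theta(n^{-6/17}(\log n)^{-1/17})$.

If $\hH=K_v$, then any $J\in\cJ$ is a seed. Theorems \ref{T_tame} and \ref{T_log} therefore determine the order of $p_c$ for all strictly balanced $H$ with $\hH\in\{H,K_v\}$. We do not determine it for strictly balanced graphs that are not tame and have no seed. For these we have only Theorem \ref{T_gen}.

\subsection{Outline}
Section \ref{S_LB} proves the lower bound in Theorem \ref{T_gen}, using a version of the red edge algorithm of \cite{BBM,BK}. Section \ref{S_tame} proves Theorem \ref{T_tame}, given the upper bound in Theorem \ref{T_gen}. We take from \cite{BKKP} the notions of excess and of tree witness graphs, the division of steps into three types, and the idea of confining free steps to one part of a witness graph. The main new ingredient is a closed graph, called a scaffold, which shows that excess $\chi$ allows only $O(\chi^2)$ free steps. This suffices, since a cruder count disposes of all $\chi>(\log\log n)^2$. All upper bounds are proved in Section \ref{S_UB}, by exploring $\Gnp$ rather than by the second moment method.

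\subsection{Notation}
Implicit constants may depend on $H$ and on other fixed parameters. We identify an edge with its pair of endpoints. The {\it defect} of a graph $F$ is
\[
d(F)=\lambda(v_F-2)+1-e_F,
\]
which is a multiple of $1/s$. If $H$ is balanced, then
\begin{equation}\label{E_def}
d(F)\ge0\quad\text{for all }F\subset J\in\cJ\text{ with }v_F\ge2.
\end{equation}
If $H$ is strictly balanced, equality holds only when $F$ is a single edge or $F=J$. In this case we also have $\lambda>1$ and $H$ is $3$-connected (Lemma \ref{L_con}). Except in Sections \ref{S_links} and \ref{S_bal}, we assume that $H$ is strictly balanced.

\section{A general lower bound}\label{S_LB}

\subsection{Runs and components}
A {\it run} on $G$ is a sequence $J_1,\ldots,J_M\in\cJ$ of {\it steps} such that $J_i\subset G_{i-1}$ and $\cl{J_i}\not\subset G_{i-1}$, where $G_i=G\cup\cl{J_1}\cup\cdots\cup\cl{J_i}$. The edges of $G_i$ are {\it active} at time $i$. The edges of $J_i$ are the {\it inputs} of step $i$, and the edges of $\cl{J_i}$ not in $G_{i-1}$ are its {\it outputs}. A maximal run ends with $G_M=\cl G$.

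We partition the active edges into {\it components}, viewed as graphs without isolated vertices. Initially, each edge of $G$ is a component. At a step $J$, the components $C_1,\ldots,C_h$ containing an input are merged, together with the outputs, into one component $C$. We call the $C_j$ the {\it children} of the step. By induction, $C\cap G$ covers all vertices of $C$. The {\it excess} of $C$ is $\chi(C)=-d(C\cap G)$.

Let $F_j$ be the graph formed by the inputs in $C_j$, and define $\eta$ by
\begin{equation}\label{E_eta}
v_C=v+\sum_j(v_{C_j}-v_{F_j})-\eta.
\end{equation}
Then $\eta\ge0$, with equality if and only if the sets $V[C_j]\setminus V[F_j]$ are disjoint from each other and from $V[J]$. Since $\sum_je_{F_j}=m-1=\lambda s+1$, it follows from \eqref{E_eta} that
\[
\chi(C)=\sum_j\chi(C_j)+\Big[\sum_jd(F_j)+\lambda\eta\Big].
\]
The term in brackets is the {\it cost} of the step. By \eqref{E_def} it is non-negative, and there are three types of steps:
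\begin{itemize}
\item {\it internal steps}, in which $h=1$, and so the cost is $0$;
\item {\it tree steps}, in which $h=m-1$ and $\eta=0$, and so the cost is $0$;
\item {\it costly steps}, whose cost is at least $1/s$.
\end{itemize}
The excess $\chi$ of a component is the total cost of the steps that built it. Hence at most $s\chi$ of these steps are costly, and their values of $\eta$ sum to at most $\chi$.

\subsection{Witness graphs}
We call $W$ a {\it witness graph} if it has no isolated vertices and has a run in which every edge of $W$ is an input, and every step but the last has an output that is an input of a later step. Such a run ends with a single component, of excess $\chi=-d(W)\ge0$. Thus, if $W$ has $k$ vertices, then $e_W=\lambda(k-2)+1+\chi$.

Let $w_k$ be the expected number of witness graphs with $k$ vertices in $\Gnp$. The following is the usual Aizenman--Lebowitz argument, as in \cite{BBM,BK}.

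\begin{lem}\label{L_AL}
Let $p=n^{-1/\lambda+o(1)}$, and let $\theta\in(0,1)$ be fixed. Put $L=\lceil3\log_{1/\theta}n\rceil$. If $w_k\le n^{2+o(1)}p\theta^k$ uniformly for $k\le mL$, then with high probability $\cl\Gnp$ has at most $n^{2+o(1)}p$ edges.
\end{lem}

\begin{proof}
Fix a maximal run on $G=\Gnp$. For an added edge $e$, take the smallest set of steps that contains the step with output $e$, and contains along with any step all steps that output its inputs. These steps form a run on the graph $W_e$ of their inputs in $G$, showing that $W_e$ is a witness graph. It contains both endpoints of $e$.

Each $W_e$ is a union of $m-1$ graphs, each a single edge or an earlier $W_f$. So if some $W_e$ has at least $L$ vertices, then the first such has at most $mL$. Since $\sum_{k=L}^{mL}w_k\to0$, with high probability there is no such $W_e$. In that case, the number of added edges is at most $L^2$ times the number of witness graphs with fewer than $L$ vertices. Markov's inequality completes the proof.
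\end{proof}

\subsection{Proof of the lower bound}

\begin{lem}\label{L_crude}
There is a constant $C$ such that the expected number of witness graphs in $\Gnp$ with $k$ vertices and excess $\chi$ is at most
\[
n^2p\,\big(Ckn^sp^{m-2}\big)^{(k-2)/s}\big((Ck)^Cp\big)^\chi.
\]
\end{lem}

\begin{proof}
Let $W$ be such a graph, and let $t$ be the number of non-internal steps in its run. By \eqref{E_eta}, such a step satisfies
\[
v_C-2=\sum_j(v_{C_j}-2)+s-\Big[\sum_j(v_{F_j}-2)+\eta\Big].
\]
The term in brackets is $0$ for a tree step, and lies in $[0,2m+\eta]$ for a costly step. Hence $0\le st-(k-2)=O(\chi)$.

The first step to use an edge of $W$ is not internal. Therefore $W$ is determined by its $t$ non-internal steps, with their inputs in $W$ marked. These steps are distinct graphs, so they can be listed in $t!$ ways. A list is described by a sequence of $tv$ vertices with exactly $k$ distinct entries, and $O(1)^t$ further choices. There are at most $2^{tv}n^kk^{tv-k}$ such sequences. Now $tv-k\le2t+O(\chi)$ and $k^t/t!\le e^k\le e^{vt}$. So, for a given $t$, the number of $W\subset K_n$ is at most
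\[
O(1)^tn^kk^{tv-k}/t!\le n^k\,O(k)^{(k-2)/s+O(\chi)}.
\]
Sum over the $1+O(\chi)$ values of $t$, and multiply by $p^{\lambda(k-2)+1+\chi}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T_gen}]
Let $n^sp^{m-2}=c/\log n$ and $L=\lceil3\log n\rceil$. If $c>0$ is small, then $Ckn^sp^{m-2}\le e^{-s}$ for all $k\le mL$. Also $(Ck)^Cp\le\sqrt p$ for large $n$. Summing Lemma \ref{L_crude} over $\chi$ gives $w_k=O(n^2pe^{-k})$, and Lemma \ref{L_AL} applies.
\end{proof}

\section{Sharp lower bound for tame $H$}\label{S_tame}

In this section we show that witness graphs of small excess are nearly tree-like. The key is the following bound.

\begin{prop}\label{P_int}
If $H$ is tame then, in any run, a component of excess $\chi$ is built using $O(\chi^2)$ internal steps.
\end{prop}

\subsection{Block trees}

\begin{lem}\label{L_cross}
Let $\Gamma$ be obtained by gluing closed graphs $\Gamma_1,\Gamma_2$ along $g$. Suppose that $H'$ is a copy of $H$ and $e$ is its only edge not in $\Gamma$. Then $e$ joins $V[\Gamma_1]\setminus g$ to $V[\Gamma_2]\setminus g$, and both endpoints of $g$ are in $H'$.
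\end{lem}

\begin{proof}
As the $\Gamma_i$ are closed, $H'$ meets both sets $V[\Gamma_i]\setminus g$. Since $H'$ is $3$-connected, it has an edge between them, which can only be $e$. Since $H'\setminus e$ is $2$-connected, it contains both endpoints of $g$.
\end{proof}

A {\it block} is a copy of $\hH$. A {\it block tree} $T$ is obtained from a single edge by successively gluing on blocks along edges. Its {\it skeleton} is the tree whose {\it nodes} are the edges of $T$ and these blocks, with each block adjacent to its edges. By induction, the nodes containing a given vertex of $T$ form a subtree of the skeleton. Note that $T$ can be built starting from any of its edges. In particular, gluing two block trees gives a block tree.

\begin{lem}\label{L_glue}
If $H$ is tame, then gluing a block tree to a clique gives a closed graph. In particular, block trees are closed.
\end{lem}

\begin{proof}
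It suffices to show that gluing a block $\Gamma_1$ to a closed graph $\Gamma_2$ gives a closed graph. If not, take $H'$ as in Lemma \ref{L_cross}. It has fewer than $v$ vertices in $\Gamma_2$, including both endpoints of $g$. So we can replace $\Gamma_2$ by $K_v$ with $e$ still the only missing edge of $H'$. This contradicts tameness.
\end{proof}

\subsection{Scaffolds}
Let $R$ be a set of nodes of a block tree $T$, and let $V[R]$ be the set of vertices that lie in some node of $R$. A {\it region} is a connected component of the skeleton with $R$ removed. If $r\in R$ is adjacent to a node $q$ of a region $Q$, then exactly one of $r,q$ is an edge of $T$. We call this edge a {\it gate} of $Q$. Gates are subsets of $V[R]$. By the subtree property,
\begin{equation}\label{E_gate}
\text{a vertex of $V[R]$ that lies in a node of $Q$ lies in a gate of $Q$.}
\end{equation}
A {\it shortcut} between edges $f$ and $f'$ is a path in $T$ with at most $v$ vertices, from $f\setminus f'$ to $f'\setminus f$, that avoids $f\cap f'$.

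\begin{defn}
The set $R$ is {\it good} if every region has at most two neighbors in $R$, and there is no shortcut between two gates of the same region.
\end{defn}

Sets with at most one node are good. A good set remains good when another block tree is glued to $T$ along an edge $g$. Indeed, regions with two neighbors keep their gates, and a path that leaves $T$ and returns can be shortened using $g$.

The next proof begins with the familiar closure of a set of tree nodes under medians (cf.\ \cite{FLMS}). More is needed here, since one vertex can lie in arbitrarily many blocks.

\begin{lem}\label{L_good}
If $R$ is good and $r$ is a node, then $R\cup\{r\}$ is contained in a good set with $|R|+O(1)$ nodes.
\end{lem}

\begin{proof}
We may assume that $r$ lies in a region. Add $r$ to $R$. If this region had two neighbors, also add the median in the skeleton of these two nodes and $r$. Now every region has at most two neighbors, and at most three new regions have two.

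Suppose that a region $Q$ has gates $f,f'$ and that $x_0,\ldots,x_q$ is a shortcut between them. Put $g_0=f$, $g_i=\{x_{i-1},x_i\}$ for $1\le i\le q$, and $g_{q+1}=f'$. Let $P$ be the path from $f$ to $f'$ in the skeleton, and let $\pi_i$ be the node of $P$ closest to $g_i$. Add all the $\pi_i$ to $R$. This splits $Q$ into regions with one neighbor, and at most $v$ regions with two neighbors. Each of the latter lies between consecutive added nodes of $P$.

Both $g_i$ and $g_{i+1}$ contain $x_i$. So, if $\pi_i\ne\pi_{i+1}$, all nodes of $P$ from $\pi_i$ to $\pi_{i+1}$ contain $x_i$. These segments cover $P$, and all nodes of $P$ contain $f\cap f'$. Hence the two gates of any new region share $f\cap f'$ and a further vertex $x_i$.

Gates that share two vertices are equal, and have no shortcut between them. So two rounds of this operation remove all shortcuts, and they add $O(1)$ nodes.
\end{proof}

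\begin{defn}
A {\it scaffold} consists of a vertex set $S$, called its {\it core}, and a family of block trees $T$ that are pairwise vertex-disjoint outside $S$, each with a good set $R_T$ such that $V[T]\cap S=V[R_T]$. Its {\it graph} is the union of the block trees and the clique on $S$.
\end{defn}

\begin{lem}\label{L_scaf}
If $H$ is tame, then the graph $D$ of a scaffold is closed.
\end{lem}

\begin{proof}
Suppose that $e$ is the only edge of a copy $H'$ of $H$ that is not in $D$. Then $e$ has an endpoint $u\notin S$. Put $J=H'\setminus e$. Let $A$ be the vertex set of the connected component of $J-S$ containing $u$, and let $N\subset S$ be its neighborhood in $J$. All edges of $J$ that meet $A$ belong to one block tree $T$. If $N$ is empty then $J\subset T$, contrary to Lemma \ref{L_glue}. So suppose that it is not.

The nodes of $T$ that meet $A$ form a subtree disjoint from $R_T$, and so lie in one region. By \eqref{E_gate}, the gates of this region cover $N$. In fact a single gate $g$ contains $N$. Otherwise there are two gates $f,f'$, and $N$ meets both $f\setminus f'$ and $f'\setminus f$. A path in $J$ through $A$ would then be a shortcut.

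Glue a large clique to $T$ along $g$. Keep $A\cup N$ in place, and move the other vertices of $H'$ to distinct new vertices of the clique. This embeds $J$ in the glued graph. The image of $e$ is not an edge of this graph, since it contains $u\notin g$, and is either $e$ itself or contains a new vertex. This contradicts Lemma \ref{L_glue}.
\end{proof}

\subsection{Internal steps}

\begin{proof}[Proof of Proposition \ref{P_int}]
We assign to each component $C$ a scaffold on the vertex set $V[C]$, whose graph contains $C$, and whose block trees have only active edges. If $\chi(C)=0$, it will consist of one block tree and an empty core. The core of a component will contain the cores of its children. Initially, each edge is its own block tree. Consider a step $J$.

{\it Case 1.} The step is internal. By Lemma \ref{L_scaf}, the graph of the current scaffold contains $\cl J$, so we keep this scaffold. The outputs were not active before, and so they lie inside the core.

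{\it Case 2.} It is a tree step, and at most one child has positive excess. Glue the block trees of the children of excess $0$ to $\cl J$ along the corresponding inputs. Since $\eta=0$, this gives a block tree $T'$. If no child has positive excess, then $T'$ is the new scaffold. Otherwise, $T'$ meets the remaining child only in the endpoints of an input $g$. If $g$ is inside the core of this child, add $T'$ to its scaffold, with $R_{T'}=\{g\}$. If not, glue $T'$ to the block tree containing $g$. The core does not change.

{\it Case 3.} The step is costly, or at least two children have positive excess. Consider the pairs $(j,x)$ for which $x$ is a vertex of $C_j$ that also lies in $J$ or in another child. By \eqref{E_eta}, there are at most $2m+2\eta$ of them. Treat them in turn. If $x$ is not yet in the core of $C_j$, then it lies in exactly one block tree $T$ of $C_j$. Use Lemma \ref{L_good} to enlarge $R_T$ so that $x\in V[R_T]$, and add $V[R_T]$ to the core. This adds $O(1)$ vertices and does not affect the other block trees of $C_j$.

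After this, the children intersect only within their cores. Hence the union of their cores, with all their block trees, is a scaffold. Its core contains $V[J]$, and so all the outputs.

Now let $C$ have excess $\chi$, and consider the steps that built it. Only a costly step can increase the number of components with positive excess, and then only by one. Every other step in Case 3 decreases this number. So Case 3 occurs at most $2s\chi$ times, and the final core has $O(\chi)$ vertices. Every internal step has an output inside this core, and different steps have different outputs.
\end{proof}

\subsection{Proof of the sharp lower bound}
The number of plane $(m-1)$-ary trees with $M$ internal nodes is the Fuss--Catalan number
\begin{equation}\label{E_FC}
a_M=\frac1{(m-2)M+1}\binom{(m-1)M}{M},\qquad a_M\le\alpha^M,\quad a_M^{1/M}\to\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T_tame}]
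The upper bound is part of Theorem \ref{T_gen}. Let $\gamma np^\lambda=1-\eps$. We verify the hypothesis of Lemma \ref{L_AL} with $\theta=1-\eps$, so that $k=O(\log n)$.

By Lemma \ref{L_crude}, the witness graphs with $\chi>(\log\log n)^2$ contribute at most
\[
(\log n)^{O(\log n)}p^{(\log\log n)^2/2}=n^{-\omega(1)}
\]
to $w_k$. So let $W$ have $k$ vertices and excess $\chi\le(\log\log n)^2$, and suppose that its run has $M$ steps. Put
\[
\ell=(m-2)M+1-e_W,\qquad b=sM+2-k.
\]
Then $\lambda b=\ell+\chi$. A step with $h$ children reduces the number of components by $h-1$, so $\ell$ is the sum of $m-1-h$ over all steps. Tree steps contribute $0$ to this sum. By Proposition \ref{P_int}, it follows that $0\le\ell,b\le O(\chi^2)$.

Choose an output of the last step. For each other step, choose an output that is an input of a later step, and make one such later step its parent. Order the inputs of each step lexicographically. This arranges the steps as the internal nodes of a plane $(m-1)$-ary tree, whose $(m-2)M+1$ leaves are labelled by the remaining inputs. Every edge of $W$ labels a leaf. Hence $W$ is recovered by discarding $\ell$ of the leaves, which can be chosen in at most $(mM)^\ell$ ways.

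There are at most $\alpha^M$ choices for the tree, and $n^2$ for the output at its root. Reveal the steps in depth-first order. When a step is reached, its chosen output is already known. If $j$ of its other $s$ vertices have been seen before, then the number of choices for the step is at most
\[
k^j\binom n{s-j}s!\kappa\le\kappa n^s(sk/n)^j.
\]
The values of $j$ sum to $b$, and so can be chosen in at most $M^b$ ways. Since $e_W=(m-2)M+1-\lambda b+\chi$, the expected number of such $W$ in $\Gnp$ is at most
\[
n^2p\,(\gamma np^\lambda)^{sM}\Big(\frac{skM}{np^\lambda}\Big)^b(mM)^\ell p^\chi\le n^{2+o(1)}p\,\theta^k.
\]
Here we used $sM\ge k-2$, $M=O(\log n)$ and $\ell,b=O((\log\log n)^4)$. There are only $n^{o(1)}$ pairs $(\chi,M)$ to consider, so Lemma \ref{L_AL} applies.
\end{proof}

\section{Upper bounds}\label{S_UB}

\subsection{Links in $\Gnp$}\label{S_links}
In this subsection we only assume that $\lambda>1$.

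\begin{defn}
A {\it link} is a graph $X$ without isolated vertices, with an independent set of {\it roots} and $r_X\ge1$ other vertices, such that:
\begin{enumerate}
\item[(a)] $e_X=\lambda r_X$, and any non-empty proper subset $A$ of the non-root vertices spans, together with the roots, fewer than $\lambda|A|$ edges;
\item[(b)] $d(F)\ge0$ for all $F\subset X$ with at least one edge.
\end{enumerate}
\end{defn}

These conditions imply that $X$ has at least one root.

We explore $G=\Gnp$ by {\it tests}, keeping a set $U$ of {\it used} vertices. In a test we choose a link $X\subset K_n$, not tested before, whose roots are in $U$ and whose other vertices are not. We learn only whether $X\subset G$. If so, we add its vertices to $U$. Let $\Gamma$ be the union of the links found so far. Let $\Pi$ be the graph that joins any two roots of the same tested link, including the current one.

If a graph $X$ as above has been tested before, then this was with the same roots. Indeed, the earlier roots lie in $U$, and the number of roots is $v_X-e_X/\lambda$.

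The next lemma adapts the method by which Riordan \cite{R} tests for cliques one at a time.

\begin{lem}\label{L_test}
Suppose that $np^\lambda=O(1)$, that all tested links have bounded size, that $|U|\le n^{1/\lambda}(\log n)^{O(1)}$, and that $\Gamma\cup\Pi$ has maximum degree $(\log n)^{O(1)}$. Then, uniformly over the past, the test of $X$ succeeds with conditional probability at least $(1-o(1))p^{e_X}$.
\end{lem}

\begin{proof}
Condition on $\Gamma\subset G$, and note that $X$ has no edge in $\Gamma$. Let $\mathcal Y$ be the set of failed links that share an edge with $X$. Let $\mathcal D$ be the event that none of the other failed links is in $G$. It is decreasing, and independent of the edges of $X$. By Harris's inequality, the required probability is at least
\[
\P(X\subset G\text{ and no }Y\in\mathcal Y\text{ is in }G\mid\mathcal D)\ge p^{e_X}(1-\Sigma),
\]
where $\Sigma=\sum_{Y\in\mathcal Y}p^{|E[Y]\setminus E[\Gamma\cup X]|}$. We show that $\Sigma=o(1)$.

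First, no $Y\in\mathcal Y$ is contained in $\Gamma\cup X$. Suppose that one is, and let $A=V[Y]\setminus U$. This is a non-empty set of non-root vertices of both $X$ and $Y$. By (a) for $Y$, at least $\lambda|A|$ edges of $Y$ meet $A$. They all lie in $X$, and are spanned by $A$ and the roots of $X$. By (a) for $X$, there are at most $\lambda|A|$ such edges. Equality in both bounds forces $Y=X$, but $X$ has not been tested before.

For $Y\in\mathcal Y$, let $Z$ consist of the roots of $Y$ and the edges of $Y$ in $\Gamma\cup X$, with their endpoints. Let $r_Z$ be its number of non-root vertices. The links of a given size with a given rooted graph $Z$ number $O(n^{r_Y-r_Z})$. As $np^\lambda=O(1)$, they contribute $O(p^{\lambda r_Z-e_Z})$ to $\Sigma$.

Let $Z_0$ be the union of the connected components of $Z$ that contain a root, and let $Z_1,\ldots,Z_j$ be the others. By (a), we have $\lambda r_{Z_0}-e_{Z_0}\ge0$. If $j=0$ this difference is at least $1/s$, since $Z$ has some but not all of the edges of $Y$. By (b), we have $\lambda v_{Z_i}-e_{Z_i}\ge2\lambda-1$ for $i\ge1$.

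Each of $Z_0,\ldots,Z_j$ lies in a connected subgraph of $\Gamma\cup X\cup\Pi$ of bounded size, and one of them meets $X$. So there are at most $(\log n)^{O(1)}|U|^j$ choices for $Z$. Therefore
\[
\Sigma\le(\log n)^{O(1)}\Big[p^{1/s}+\sum_{j\ge1}(|U|p^{2\lambda-1})^j\Big]=o(1),
\]
since $|U|p^{2\lambda-1}\le n^{-2(\lambda-1)/\lambda+o(1)}$.
\end{proof}

Note that a vertex with at least $v-2$ neighbors in a clique is joined to all of the clique by the dynamics. As in \cite{BBM,BK}, we combine this with Tur\'an's theorem and sprinkling.

\begin{lem}\label{L_fin}
There is a constant $\delta_0>0$ with the following property. Let $G\subset K_n$ be a random graph such that each pair is an edge of $\cl G$ with probability at least $1-\delta$. Let $G'$ be an independent copy of $\G_{n,p'}$, where $np'\gg\log n$. Then $G\cup G'$ percolates with probability at least $1-\delta/\delta_0-o(1)$.
\end{lem}

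\begin{proof}
With probability at least $1-\delta/\delta_0$, the graph $\cl G$ misses at most $\delta_0\binom n2$ edges. If $\delta_0$ is small, it then has at least $n/2$ vertices of degree at least $3n/4$. By Tur\'an's theorem, the common neighborhood of any two of them contains $K_{v-2}$. So these vertices form a clique. With high probability, every other vertex has at least $v-2$ neighbors in this clique in $G'$.
\end{proof}

\subsection{Tree witness graphs}
We extend a definition in \cite{BKKP} from cliques to $H$. The {\it tree witness graph (TWG)} of order $0$ for a pair $f$ is the edge $f$. A TWG $T$ of order $N\ge1$ for $f$ is obtained from some $J\in\cJ$, with $f$ in $\cl J$ but not in $J$, by replacing each edge $g$ of $J$ with a TWG $T_g$ for $g$. The orders of the $T_g$ sum to $N-1$, and the sets $V[T_g]\setminus g$ are disjoint from each other and from $V[J]$. The {\it branches} of $T$ are $T$ itself and the branches of the $T_g$.

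By induction, $f$ is an edge of $\cl T$, $v_T=sN+2$ and $d(T)=0$.

\begin{lem}\label{L_TWG}
If $F$ is a subgraph of a TWG $T$ and $v_F\ge2$, then $d(F)\ge0$, with equality only if $F$ is a branch.
\end{lem}

\begin{proof}
We use induction on the order of $T$, and then on $v_F$. The case $v_F=2$ is clear. Deleting an isolated vertex decreases $d$ by $\lambda$. If $F=F_1\cup F_2$, where the $F_i$ have edges and share at most one vertex, then $d(F)\ge d(F_1)+d(F_2)+\lambda-1>0$. So we may assume that $F$ is $2$-connected, and that it lies in no single $T_g$.

Let $F_g$ be the graph formed by the edges of $F$ in $T_g$. Let $F_0\subset J$ be formed by those $g$ for which $F_g$ is non-empty. By $2$-connectivity, each such $F_g$ contains both endpoints of $g$. Hence
\[
d(F)=d(F_0)+\sum_{g\in E[F_0]}d(F_g)\ge0.
\]
As $F_0$ has at least two edges, equality requires that $F_0=J$ and that each $F_g$ is a branch of $T_g$. The only branch of $T_g$ containing both endpoints of $g$ is $T_g$, so $F=T$.
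\end{proof}

It follows that the graph $T$ determines its construction. Indeed, the $T_g$ are its maximal proper subgraphs of defect $0$. The set $V[J]$ consists of the vertices in at least two of them, and $g=V[T_g]\cap V[J]$. Consequently, the number of TWGs of order $N$ for $f$, with all other vertices in a given set of size $n'$, is exactly
\begin{equation}\label{E_count}
a_N\kappa^N\,n'(n'-1)\cdots(n'-sN+1).
\end{equation}

\subsection{The sharp upper bound}\label{S_sharpUB}

\begin{proof}[Proof of the upper bound in Theorem \ref{T_gen}]
Let $\gamma np^\lambda=1+\eps$. Let $G=\Gnp$, and let $G',G''$ be copies of $\G_{n,p/\log n}$, all independent. Their union has edge probability $(1+o(1))p$. Since $\eps$ is arbitrary, it suffices to show that the union percolates with high probability. Fix a small $\delta>0$.

Fix disjoint edges $f_0,f_1$ of $H$, a third edge $f_2$, and a large integer $N$. For a pair $f$, define a family $\cX_f$ as follows. For each set of $s$ further vertices, fix one copy of $H$ on this set and $f$, in which $f_0=f$. Delete $f_0$ and $f_1$, and replace $f_2$ by any TWG of order $N$ for $f_2$ whose other vertices are new. We call $f_1$ the {\it exit} of the resulting graph $X$. If the edges of $X$ and its exit are active, then $f$ is eventually added.

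The graph $X\cup f$ is a TWG for $f_1$, and its only branches with the edge $f$ are $f$ and the whole graph. So, by Lemma \ref{L_TWG}, $X$ is a link with roots $f$. It has $(m-2)(N+1)$ edges, and different choices give different graphs. By \eqref{E_count},
\[
\sum_{X\in\cX_f}p^{e_X}\to\Lambda=\frac{(1+\eps)^s}{s!\gamma^s}\,a_N\alpha^{-N}(1+\eps)^{sN}.
\]
By \eqref{E_FC}, we can choose $N$ so that $(1+\Lambda)e^{-\Lambda}<\delta$.

Given a pair $e$, we grow a tree of disjoint pairs with root $e$, starting from $U=e$. To process a pair $f$, test the members of $\cX_f$ in turn, skipping those that meet $U\setminus f$, until two are found. If this happens, their exits become the children of $f$. Stop when no unprocessed pairs remain, or when the tree has at least $n^{1/\lambda}\log^2n$ pairs.

Each vertex lies in at most three found links and one edge of $\Pi$, so Lemma \ref{L_test} applies. Since $|U|=o(n)$, only a proportion $o(1)$ of $\cX_f$ is skipped. By comparison with a binomial variable of mean $\Lambda-o(1)$, each pair has two children with conditional probability at least $1-\delta$. A Galton--Watson process with two children with probability $1-\delta$, and none otherwise, dies out with probability $\delta/(1-\delta)\le2\delta$. So our tree reaches its full size with probability at least $1-2\delta$.

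In that case, with high probability one of its pairs is an edge of $G'$. All ancestors of this pair, and in particular $e$, are then edges of $\cl{G\cup G'}$. By Lemma \ref{L_fin}, the graph $G\cup G'\cup G''$ percolates with probability at least $1-3\delta/\delta_0-o(1)$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Balanced graphs}\label{S_bal}
When $H$ is only balanced, we find each step of a ladder in several pieces.

\begin{proof}[Proof of Theorem \ref{T_bal}]
Let $np^\lambda=A$, a large constant. Fix disjoint edges $f_0,f_1$ of $H$, and put $X=H\setminus\{f_0,f_1\}$. By \eqref{E_def} applied to $H\setminus f_1$, any vertex set $V'\supset f_0$ spans at most $\lambda(|V'|-2)$ edges of $X$. Take a maximal chain
\[
f_0=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_q=V[H]
\]
of sets for which equality holds. Let $X_i$ be formed by the edges of $X$ inside $V_i$ but not inside $V_{i-1}$, with its vertices in $V_{i-1}$ as roots. By maximality and \eqref{E_def}, each $X_i$ is a link, with $r_i=|V_i\setminus V_{i-1}|$ non-root vertices.

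We grow a tree of pairs as in Section \ref{S_sharpUB}. To process $f$, make two attempts to embed $X$ with $f_0$ mapped to $f$. An attempt searches for $X_1,\ldots,X_q$ in turn, with roots given by the embedding so far. The search for $X_i$ stops at the first success, or after $\lfloor cn^{r_i}\rfloor$ tests, where $c=1/(6q\,v!)$. If both attempts succeed, the two images of $f_1$ are the children of $f$.

Each vertex takes part in at most three attempts, so a given set of roots is used in at most $3q$ searches. There are at least $\binom{n-|U|}{r_i}\ge n^{r_i}/(2v!)$ candidates for $X_i$, and so we never run out of untested ones. By Lemma \ref{L_test}, a search fails with conditional probability at most $e^{-cA/2}$. Hence each pair has two children with conditional probability at least $1-\delta$, where $\delta=2qe^{-cA/2}$.

As before, a random graph with edge probability $(1+o(1))p$ percolates with probability at least $1-3\delta/\delta_0-o(1)$. This exceeds $1/2$ when $A$ is large.
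\end{proof}

\subsection{Growing a clique}
When $H$ is not tame, a clique can grow by one vertex at a time, much as in the case $H=K_4$ in \cite{BBM}.

\begin{proof}[Proof of Theorem \ref{T_log}]
The lower bound is given by Theorem \ref{T_gen}, and the graphs $H_t$ are treated in Appendix \ref{A_ex}. For the upper bound, let $n^sp^{m-2}=A/\log n$, with $A$ a large constant. We show that the union of three independent copies $G,G',G''$ of $\Gnp$ percolates with high probability.

Choose an edge $g$ of $\hH$ along which gluing $K_v$ gives a graph that is not closed. Glue $\hH$ along $g$ to any clique $Q$ with at least $v$ vertices. By Lemma \ref{L_cross} and symmetry, some vertex of $\hH$ outside $Q$ is joined by the dynamics to all vertices of $Q$ outside $g$, and hence to all of $Q$.

The edge $g$ lies in a copy $H'\subset\hH$ of $H$, and $\cl{H'}=\hH$, since these graphs have equally many edges. Let $X$ be $H'$ with $g$ and one other edge deleted. Then $X$ is a link with roots $g$, and $\cl{X\cup g}=\hH$. So a copy of $X$ that meets $Q$ exactly in its roots yields a new vertex of the clique.

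Let $F$ be a seed. By Bollob\'as \cite{B81}, $\G_{n,p}$ contains $F$ with high probability when $p\gg n^{-1/m_F}$, where $m_F=\max_{F'\subset F}e_{F'}/v_{F'}$. Here $m_F<\lambda$. Take $\beta\in(0,1/\lambda)$ small, and split the vertices into $2n^\beta$ sets of nearly equal size. Each set spans a copy of $F$ in $G'$ with probability $1-o(1)$. So with high probability $\cl{G'}$ contains $n^\beta$ disjoint copies of $K_v$. Put their vertices in $U$.

We try to grow these cliques in turn, by testing $G$. Put $L=\lceil\log^3n\rceil$ and $\mu=A/(2s!\log n)$. If the current clique has vertices $x_1,\ldots,x_j$, test copies of $X$ with roots $\{x_i,x_j\}$, for $\max\{1,j-L\}\le i<j$. The first success gives $x_{j+1}$. If there is no success, move on to the next clique. Once some clique reaches $L+1$ vertices, we abandon the others, and continue with this one until it fails or has $n^{1/\lambda}L$ vertices.

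Throughout, $|U|=O(n^{1/\lambda}L)$ and $\Gamma\cup\Pi$ has maximum degree $O(L)$. Each pair of roots is new, and has at least $\binom{n-|U|}s$ candidates. By Lemma \ref{L_test}, we fail to find $x_{j+1}$ with conditional probability at most $\exp(-\mu\min\{j-1,L\})$. So each clique that we try reaches $L+1$ vertices with conditional probability at least
\[
\prod_{i\ge1}(1-e^{-\mu i})\ge\exp\int_0^\infty\log(1-e^{-\mu x})\,dx=e^{-\pi^2/(6\mu)}\ge n^{-\beta/2},
\]
provided that $A$ is large. With high probability one of them does so. It then reaches $n^{1/\lambda}L$ vertices, except with probability at most $ne^{-\mu L}=o(1)$.

Finally, $pn^{1/\lambda}L\gg\log n$. So with high probability every other vertex has at least $v-2$ neighbors in this clique in $G''$, and the union percolates.
\end{proof}

\appendix

\section{Supplementary facts}

\subsection{Strictly balanced graphs}

\begin{lem}\label{L_con}
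If $H$ is strictly balanced, then $\lambda>1$ and $H$ is $3$-connected.
\end{lem}

\begin{proof}
If $H$ is not $3$-connected, then it is the union of two graphs with exactly two common vertices, each having between $3$ and $v-1$ vertices. Strict balance then gives $m<\lambda s+2=m$, which is absurd. Hence $\delta_H\ge3$, so $m>v$ and $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_ex}]
Suppose that $H$ is not tame. Take $H'$, $e$ and $g$ as in Lemma \ref{L_cross}, with $\Gamma_1=\hH$ and $\Gamma_2=K_v$. The endpoints of $g$ separate $J=H'\setminus e$, so $J$ is not $3$-connected.

Suppose also that $\hH=H$. Let $F_i$ be the subgraph of $J$ induced by its vertices in $\Gamma_i$. Both $F_1\cup g$ and $F_2$ are copies of subgraphs of $H$ with between $3$ and $v-1$ vertices. Their numbers of edges sum to $m$, and their numbers of vertices to $v+2$. Once again we obtain $m<\lambda s+2$, a contradiction.

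Deleting an edge from a $4$-connected graph leaves it $3$-connected. If $\hH\ne H$, then deleting some edge of $H$ and adding a non-edge gives a copy of $H$. If $H$ is regular, this is ruled out by the degrees. If $H$ is complete bipartite, with $\delta_H\ge3$, it is ruled out since the new graph contains a triangle.
\end{proof}

\subsection{Examples}\label{A_ex}
First let $H=K_{a,b}$, where $3\le b\le a<(b-2)^2+b$. The last inequality is equivalent to $\lambda<b-1$. The defect $d(K_{x,y})=\lambda(x+y-2)+1-xy$ is affine in each of $x$ and $y$. It vanishes at $(1,1)$. As $1<\lambda<b-1$, it is positive at $(a,1)$, $(1,b-1)$, $(a,b-1)$, $(1,b)$ and $(a-1,b)$. So it is positive at all integer points of $[1,a]\times[1,b]$ other than $(1,1)$ and $(a,b)$. Thus $H$ is strictly balanced.

Next let $H=H_t$, $t\ge3$. Then $v=2t+2$, $m=t^2+3t+1$ and
\[
\lambda=\frac{t+3}2-\frac1{2t}.
\]
We check that $d(F)>0$ for $F\subset H$ with $3\le v_F<v$. If $v_F\le t+1$, then $(e_F-1)/(v_F-2)\le(v_F+1)/2<\lambda$. Otherwise, let $F$ have $a$ and $b$ vertices in the two copies of $K_t$, and $c$ of the other two vertices. Since $e_F\le\binom a2+\binom b2+c(a+b)+{\bf 1}_{ab>0}$, we have
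\[
d(F)\ge h(a)+h(b)+(2-c)(a+b-\lambda)+{\bf 1}_{ab=0},
\]
where $h(x)=x(t-x-1/t)/2$. Note that $h(0)=0$ and $h(t)=-1/2$, and that $h(x)\ge2/3$ for $1\le x\le t-1$ by concavity. If $c=2$, then $(a,b)\ne(t,t)$, and so $d(F)>0$. If $c\le1$, then $a+b-\lambda\ge t+1-\lambda>1$, and again $d(F)>0$. So $H_t$ is strictly balanced.

Let $e$ be the edge between the two copies of $K_t$. Any of the $t^2$ edges between these copies completes $H_t\setminus e$ to a copy of $H_t$. Once they are all added, only one edge is missing, and it too is added. Hence $\hH=K_v$, and $H_t\setminus e$ is a seed by \eqref{E_def}. Finally, two copies of $K_v$ glued along an edge contain $H_t\setminus e$, with $e$ going between them. So $H_t$ is not tame.

\end{document}
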